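\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbf{e}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
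\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Small and large values of Weyl sums]
{Small and large values in the metric theory of Weyl sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kerr, Maynard and Shparlinski have shown that there are constants
$0<c<C$ such that, for $d=3$ or $d\ge5$, for any weights with $|a_n|=1$ and
for almost all $x$, the inequalities
$$
cN^{1/2}\le\left|\sum_{n=1}^N a_n\exp(2\pi i xn^d)\right|\le CN^{1/2}
$$
hold for infinitely many $N$. We prove this in every degree $d\ge2$, for every
$0<c<1$ and every $C>c$. For large $d$ we allow $c$ to be as large as
$d^{1/2-o(1)}$. The same holds for Weyl sums with general polynomials. We also
show that some restriction on $c$ is necessary: for $d=2$ and the paperfolding
signs $a_n=\pm1$ the sums are $O(N^{1/2})$ uniformly in $x$. This answers a
question of the same authors in the negative.
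\end{abstract}

\keywords{Weyl sums, mean motion, theta sums, paperfolding sequence}
\subjclass[2020]{11L15, 11K38, 42A05}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $\T=\R/\Z$, $\T_d=\T^d$ and $\e(x)=\exp(2\pi i x)$. By a {\it sequence of
weights\/} we always mean a complex sequence $\va=(a_n)_{n=1}^\infty$ with
$|a_n|=1$. We study the sums
$$
\sigma_{\va,d}(x;N)=\sum_{n=1}^Na_n\e(xn^d),\qquad
S_{\va,d}(\vx;N)=\sum_{n=1}^Na_n\e(x_1n+\ldots+x_dn^d),
$$
where $x\in\T$ and $\vx\in\T_d$. Both have mean square $N$. We ask which
multiples of $N^{1/2}$ their moduli approach when a typical point is fixed and
$N$ grows.

For arbitrary weights the monomial sums are the harder case, because
\begin{equation}\label{eq:fibre}
S_{\va,d}(\vx;N)=\sigma_{\vb,d}(x_d;N),\qquad
b_n=a_n\e(x_1n+\ldots+x_{d-1}n^{d-1}).
\end{equation}
By Fubini's theorem, almost everywhere results on $\sigma_{\va,d}$ that hold
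for all weights carry over to $S_{\va,d}$.

\subsection{Previous results and questions}

For $0<c<C$, let $\cF_{\va,c,C}(d)$ be the set of $x\in\T$ such that
$$
cN^{1/2}\le|\sigma_{\va,d}(x;N)|\le CN^{1/2}
$$
for infinitely many $N$. Define $\cE_{\va,c,C}(d)\subseteq\T_d$ in the same
way with $S_{\va,d}$. Chen, Kerr, Maynard and
Shparlinski~\cite[Theorems~2.1 and~2.3]{CKMS} have found absolute constants
$c$ and $C$ such that, for all weights, $\cE_{\va,c,C}(d)$ has full measure
when $d\ge2$, and $\cF_{\va,c,C}(d)$ has full measure when $d=3$ or $d\ge5$.
Their proof compares the second and fourth moments and needs $c^2+2/C^2<1$.
In particular, it needs $c<1$ and $C>\sqrt2$, whatever the degree.

They ask in~\cite[Question~2.4]{CKMS} whether $c$ may be arbitrarily large, in
the sense that
\begin{equation}\label{eq:question}
\limsup_{N\to\infty}\frac{|\sigma_{\va,d}(x;N)|}{N^{1/2}}=\infty
\qquad\text{for almost all }x\in\T,
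\end{equation}
for every $d\ge2$ and all weights. For $d=2$ and $a_n=1$ this follows from a
theorem of Fiedler, Jurkat and K\"orner~\cite[Theorem~2]{FJK}. For $d=1$ it
fails for the Rudin--Shapiro signs~\cite{Rud}.

Salberger and Wooley~\cite{SW} have shown that for large $d$ the moments of
monomial sums are Gaussian up to an order of about $\log d/\log\log d$. We use
their result, although so few moments of a single sum cannot by themselves
force values beyond $(N\log d)^{1/2}$.

In the opposite direction, Chen and Shparlinski~\cite{ChSh} have shown that
the unweighted sums come arbitrarily close to zero on a residual set of
positive Hausdorff dimension. This does not give any information about almost
all points.

\subsection{Notation and conventions}

We write $U=O(V)$, $U\ll V$ or $V\gg U$ if $|U|\le KV$ for a constant $K$.
Unless we say otherwise, $K$ may depend on $d$. The Lebesgue measure is
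$\lambda$, the indicator function of a set $\cX$ is $\one_\cX$, the norm in
$L^2(\T)$ or $L^2(\T_2)$ is $\|\cdot\|_2$, and $\E$ denotes expectation. When
$\va$ and $d$ are fixed we write $\sigma(x;N)$ for $\sigma_{\va,d}(x;N)$, and
$\sigma'(x;N)$ for its derivative in $x$.

\section{Main results}

\subsection{Results on the Lebesgue measure}

Our main result removes the restriction on $C$, lets $c$ grow with the degree,
and includes the monomials of degrees $2$ and $4$.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ with the following property. Let $d\ge2$
and $0<c<C$. Suppose that either $c<1$, or
$$
d\ge d_0\qquad\text{and}\qquad c<d^{1/2-1/\log\log d}.
$$
Then for any sequence of weights $\va$ we have
$$
\lambda(\cF_{\va,c,C}(d))=\lambda(\cE_{\va,c,C}(d))=1.
$$
\end{theorem}

This follows from separate results on small and on large values. The first of
them holds even for $d=1$.

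\begin{theorem}\label{thm:small}
For any $d\ge1$, any sequence of weights $\va$ and almost all $x\in\T$ we have
$$
\liminf_{N\to\infty}\frac{|\sigma_{\va,d}(x;N)|}{N^{1/2}}=0.
$$
\end{theorem}

The proof uses no arithmetic. As $x$ varies, a sum that stays away from the
origin winds around it with mean speed of order $N^d$. This speed cannot grow
with $N$ unless some partial sums pass close to the origin.

To state the second result, we define
$$
\kappa_d=\inf_{\va}\ \operatorname*{ess\,inf}_{x\in\T}\
\limsup_{N\to\infty}\frac{|\sigma_{\va,d}(x;N)|}{N^{1/2}}\in[0,\infty],
$$
where $\va$ runs over all sequences of weights.

\begin{theorem}\label{thm:large}
We have $\kappa_d\ge1$ for every $d\ge2$, and
$$
\kappa_d\ge d^{1/2-1/\log\log d}
$$
for all sufficiently large $d$.
\end{theorem}

The second bound uses the fact that the frequencies $n^d$ with $N/2<n\le N$
occupy about $d$ dyadic ranges. Each range contributes a sum of typical size
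$(N/d)^{1/2}$, and we partially align these contributions by choosing the
binary digits of $x$ in turn.

\subsection{Bounded quadratic sums}

The natural goal beyond Theorem~\ref{thm:main} is to remove the restriction on
$c$ as well, that is, to prove~\eqref{eq:question} for all $d\ge2$ and all
weights. This is impossible.

\begin{theorem}\label{thm:fold}
Let $\va$ be the regular paperfolding sequence, defined by
$$
a_n=(-1)^{(m-1)/2}\qquad\text{for }n=2^km,\quad m\text{ odd}.
$$
There is an absolute constant $K$ such that for all $x\in\T$ and all $N\ge1$
we have
$$
|\sigma_{\va,2}(x;N)|\le KN^{1/2}.
$$
\end{theorem}

Hence the answer to~\cite[Question~2.4]{CKMS} is negative. For these weights
the set $\cF_{\va,c,C}(2)$ is empty when $c>K$. Thus for quadratic monomials
Theorem~\ref{thm:main} is best possible, apart from the numerical value of the
bound on $c$.

Behind Theorem~\ref{thm:fold} is the vanishing of the odd Jacobi theta series
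at every cusp. Uniform bounds of order $N^{1/2}$ for the corresponding theta
sums with a {\it smooth\/} cut-off are given by Cellarosi and Osman~\cite{CO},
who attribute the case relevant here to Marklof. For the sharp cut-off they
obtain $O(N^{1/2+\varepsilon})$. We avoid this loss by iterating the
approximate functional equation of Hardy and Littlewood~\cite{HL}.

\subsection{An application to uniform distribution modulo one}

Let $\Delta_d(x;N)$ be the discrepancy of $xn^d$, $1\le n\le N$, modulo one,
without the normalising factor $1/N$. Koksma's inequality bounds the
unweighted monomial sum by $2\pi\Delta_d(x;N)$. So by
Theorem~\ref{thm:large}, for large $d$ and almost all $x$ we have
$$
\Delta_d(x;N)\ge\tfrac17\,d^{1/2-1/\log\log d}N^{1/2}
$$
for infinitely many $N$.

\section{Preliminaries}

\subsection{Equal sums of powers}

By orthogonality, the fourth moment of $\sigma(x;N)$ is at most the number of
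solutions to $n_1^d+n_2^d=n_3^d+n_4^d$ with $1\le n_i\le N$. The classical
bound for $d=2$ and the result of Skinner and
Wooley~\cite[Theorem~1.2]{SkW} for $d\ge3$ give
\begin{equation}\label{eq:L4}
\int_\T|\sigma(x;N)|^4dx\ll
\begin{cases}N^2\log(2N),&d=2,\\ N^2,&d\ge3.\end{cases}
\end{equation}
For higher moments we use the following result of Salberger and
Wooley~\cite{SW}.

\begin{lemma}\label{lem:SW}
Fix $s\ge2$ and $d>(2s)^{4s}$. The equation
$$
n_1^d+\ldots+n_s^d=m_1^d+\ldots+m_s^d,\qquad 1\le n_i,m_i\le N,
$$
has $o(N^s)$ solutions in which $(m_1,\ldots,m_s)$ is not a permutation of
$(n_1,\ldots,n_s)$.
\end{lemma}

\subsection{Some tools from harmonic analysis}

For a measurable set $\cX\subseteq\T$, the measure of the symmetric difference
of $\cX$ and $\cX+h$ tends to zero with $h$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:shift}
\int_\cX f(x+h)\,dx=\int_\cX f(x)\,dx+o(\|f\|_2),\qquad h\to0,
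\end{equation}
uniformly over $f\in L^2(\T)$.

Next is the case $p=2$, $r=3$ of the variation norm Carleson theorem of
Oberlin, Seeger, Tao, Thiele and Wright~\cite[Theorem~1.1]{OSTTW}.

\begin{lemma}\label{lem:var}
For complex $b_1,\ldots,b_M$ put $P_n(x)=\sum_{j=1}^nb_j\e(xj^d)$ and
$$
V(x)=\max_{k}\ \max_{0\le n_0<\ldots<n_k\le M}
\left(\sum_{i=1}^k|P_{n_i}(x)-P_{n_{i-1}}(x)|^3\right)^{1/3}.
$$
Then $\|V\|_2^2\ll|b_1|^2+\ldots+|b_M|^2$.
\end{lemma}

Note that $\max_n|P_n(x)|\le V(x)$, since $P_0=0$.

We also need the approximate functional equation of Hardy and
Littlewood~\cite{HL}; see Mordell~\cite{Mor} for a short proof.

\begin{lemma}\label{lem:HL}
For real $0<y<1$, $0\le\theta\le1/2$ and $M>0$ we have
$$
\sum_{1\le n\le M}\e\left(\frac{yn^2}2+\theta n\right)
=\frac{\e(1/8)}{y^{1/2}}\sum_{1\le m\le yM}
\e\left(-\frac{(m-\theta)^2}{2y}\right)+O(y^{-1/2}),
$$
with an absolute implied constant.
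\end{lemma}

\subsection{Second moments over measurable sets}

\begin{lemma}\label{lem:L2}
Let $d\ge2$ and let $\cX\subseteq\T$ be measurable. There is a sequence of
integers $N\to\infty$ along which
$$
\int_\cX|\sigma(x;N)|^2dx=\lambda(\cX)N+o(N).
$$
\end{lemma}

\begin{proof}
Let $f_k$ and $b_N(k)$ be the Fourier coefficients of $\one_\cX$ and of
$|\sigma(\cdot\,;N)|^2$. By Parseval's identity, the error term is at most
$$
E_N=\sum_{0<|k|\le N^d}|f_k\,b_N(k)|.
$$
If $m^d-n^d=k\ne0$, then $m-n$ divides $k$ and determines $m$ and $n$. Hence
$|b_N(k)|\le\tau(|k|)$, where $\tau$ is the divisor function. Also,
$\sum_k|b_N(k)|^2$ is bounded by~\eqref{eq:L4}.

For $d\ge3$ and any fixed $L$ we obtain
$$
E_N\ll\sum_{k\le L}\tau(k)+N\Bigl(\sum_{|k|>L}|f_k|^2\Bigr)^{1/2},
$$
and therefore $E_N=o(N)$.

For $d=2$ we take $N=2^j$ and split the sum at $L=4^j/j^4$. Since
$\sum_{k\le L}\tau(k)^2\ll Lj^3$, the Cauchy--Schwarz inequality gives
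$$
E_N\ll Nj^{-1/2}+N(j\varepsilon_j)^{1/2},\qquad
\varepsilon_j=\sum_{4^j/j^4<|k|\le4^j}|f_k|^2.
$$
A large $|k|$ occurs in $\varepsilon_j$ only if
$0\le j-\log_4|k|\ll\log\log|k|$. Thus
$$
\sum_{j\ge2}\frac{\varepsilon_j}{\log j}\ll\sum_k|f_k|^2\le1.
$$
As $\sum1/(j\log j)$ diverges, we have $\liminf j\varepsilon_j=0$, and the
result follows.
\end{proof}

\section{Winding of partial sums}\label{sec:wind}

\subsection{Setting}

In this section we fix $d\ge1$, $c>0$ and $N_0$, and assume that the closed
set
\begin{equation}\label{eq:X}
\cX=\{x\in\T:~|\sigma(x;N)|\ge cN^{1/2}\text{ for all }N\ge N_0\}
\end{equation}
has positive measure. The implied constants may depend on $c$ and $d$. For
$N\ge N_0$ we define
$$
\rho_N=N^{-d}\int_\cX\Im\frac{\sigma'(x;N)}{\sigma(x;N)}\,dx.
$$
Since $\|\sigma'(\cdot\,;N)\|_2\le2\pi N^{d+1/2}$, we have $\rho_N\ll1$. We
prove two properties of $\rho_N$ which turn out to be incompatible.

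\subsection{Positivity of the winding speed}

The next argument is a local form of the classical link between mean motion
and the convexity of the Jensen function, see Jessen and Tornehave~\cite{JT}.

\begin{lemma}\label{lem:pos}
We have $\liminf_{N\to\infty}\rho_N>0$.
\end{lemma}

\begin{proof}
Let $\ell(z)$ be the convolution of $\log|z|$ with a smooth radial probability
density supported in the disc $|z|\le c/2$. Then $\ell$ is smooth, Lipschitz
and subharmonic. Moreover $\ell(z)=\log|z|$ for $|z|\ge c/2$, and
$\ell(0)\le\log(c/2)$. For $y\ge0$ put
$$
U(x,y)=\ell\left(N^{-1/2}\sigma(x+iyN^{-d};N)\right).
$$
By Parseval's identity,
\begin{equation}\label{eq:U}
\|U(\cdot,y)-\ell(0)\|_2^2\ll\int_0^1\exp(-4\pi yu^d)\,du,\qquad
\|\partial_yU(\cdot,0)\|_2\ll1.
\end{equation}

Fix a smooth, compactly supported probability density $\chi$ on $\R$. For
$R\ge1$ let
$$
\varphi(y)=\int_\cX\int_\R R^{-1}\chi(t/R)\,U(x+tN^{-d},y)\,dt\,dx.
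$$
The function $(t,y)\mapsto U(x+tN^{-d},y)$ is subharmonic. Integrating by
parts twice in $t$ and using~\eqref{eq:U}, we get
$\varphi''(y)\ge-O(R^{-2})$ for $y\ge0$.

By~\eqref{eq:U} we can fix $y_0>0$, independent of $N$ and $R$, such that
$$
\varphi(y_0)\le\lambda(\cX)\left(\log(c/2)+1/4\right).
$$
We then fix $R$ so large that, by Taylor's formula,
$$
\varphi(y_0)\ge\varphi(0)+y_0\varphi'(0)-\lambda(\cX)/4.
$$
For $x\in\cX$ we have $U(x,0)\ge\log c$ and
$\partial_yU(x,0)=-N^{-d}\Im(\sigma'/\sigma)(x;N)$. Hence~\eqref{eq:shift}
and~\eqref{eq:U} show that, as $N\to\infty$,
$$
\varphi(0)\ge\lambda(\cX)\log c+o(1),\qquad \varphi'(0)=-\rho_N+o(1).
$$
Together these bounds give $y_0\rho_N\ge(\log2-1/2)\lambda(\cX)+o(1)$.
\end{proof}

\subsection{Conservation of the winding speed}

\begin{lemma}\label{lem:cons}
We have $2^d\rho_{2N}-\rho_N\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $N$ be large and consider the open set
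$$
\cU=\{x\in\T:~|\sigma(x;n)|>cN^{1/2}/2\text{ for }N\le n\le2N\}\supseteq\cX.
$$
For $x\in\cU$ and $N\le n<2N$, the ratio $\sigma(x;n+1)/\sigma(x;n)$ is within
$1/2$ of $1$. Using principal arguments, we thus obtain a smooth function
$$
\alpha(x)=\sum_{N\le n<2N}\operatorname{Arg}\frac{\sigma(x;n+1)}{\sigma(x;n)},
\qquad x\in\cU,
$$
in which every term has modulus at most $1$. Put $\Theta=N^{-d}\alpha'$ on
$\cU$ and $\Theta=0$ elsewhere. The sum for $\alpha'$ telescopes, so
\begin{equation}\label{eq:Theta}
\int_\cX\Theta(x)\,dx=2^d\rho_{2N}-\rho_N,\qquad\|\Theta\|_2\ll1.
\end{equation}
Fix a large number $R$. We first estimate two exceptional sets.

The sum defining $\alpha(x)$ contains at least $\lfloor|\alpha(x)|/2\rfloor$
disjoint blocks of consecutive terms, each with a total of modulus between $1$
and $2$. Across such a block, $\sigma(x;n)$ moves by at least $cN^{1/2}/4$.
Hence $\alpha(x)\ll1+N^{-3/2}V(x)^3$, where $V$ is as in Lemma~\ref{lem:var}
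with $b_j=a_j$ and $M=2N$. By that lemma and Chebyshev's inequality,
\begin{equation}\label{eq:exc1}
\lambda(\{x\in\cU:~|\alpha(x)|>R^{1/2}\})\ll R^{-1/3}.
\end{equation}

Next, let
$$
f(x)=N^{-d-1/2}\one_{\T\setminus\cX}(x)\max_{n\le2N}|\sigma'(x;n)|.
$$
Lemma~\ref{lem:var} gives $\|f\|_2\ll1$. Suppose that $x\in\cX$ and that
$[x,x+RN^{-d}]$ contains a point $x_1\notin\cU$. Let $x_0$ be the last point
of $\cX$ in $[x,x_1]$. For some $n\in[N,2N]$ we have
$|\sigma(x_1;n)-\sigma(x_0;n)|\ge cN^{1/2}/2$, and therefore
$$
\int_0^Rf(x+tN^{-d})\,dt\ge c/2.
$$
Since $f$ vanishes on $\cX$, the integral of the left hand side over
$x\in\cX$ is $o(1)$ by~\eqref{eq:shift}. Thus
\begin{equation}\label{eq:exc2}
\lambda(\{x\in\cX:~[x,x+RN^{-d}]\not\subseteq\cU\})=o(1).
\end{equation}

By~\eqref{eq:shift}, the integral in~\eqref{eq:Theta} changes by $o(1)$ if we
replace $\Theta$ with
$$
\Theta_R(x)=\frac1R\int_0^R\Theta(x+tN^{-d})\,dt.
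$$
By~\eqref{eq:exc1} and~\eqref{eq:exc2}, for all $x\in\cX$ outside a set of
measure $O(R^{-1/3})+o(1)$ we have
$$
|\Theta_R(x)|=R^{-1}|\alpha(x+RN^{-d})-\alpha(x)|\le2R^{-1/2}.
$$
On the remaining set we use $\|\Theta_R\|_2\ll1$ and the Cauchy--Schwarz
inequality. This gives $\limsup|2^d\rho_{2N}-\rho_N|\ll R^{-1/6}$, and $R$ is
arbitrary.
\end{proof}

\section{Haar series with few Gaussian moments}\label{sec:haar}

\subsection{Arrays and models}

In this section we fix $B\ge1$. The implied constants depend at most on $B$.

A {\it dyadic interval of generation\/} $j\ge0$ is an interval
$v=[i2^{-j},(i+1)2^{-j})$ with $i\in\Z$. Its Haar function $h_v$ equals $1$ on
the left half of $v$, equals $-1$ on the right half, and vanishes elsewhere.
Let $\cD_D$ be the set of the $2^D-1$ dyadic subintervals of $[0,1)$ of
generation less than $D$.

An {\it array of depth\/} $D$ is a family $X=(X_v)_{v\in\cD_D}$ of real random
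variables. Its Haar series is
$$
H_X(t)=\sum_{v\in\cD_D}X_vh_v(t),\qquad t\in[0,1).
$$
For $w\in\cD_D$, the variables $X_v$ with $v\subseteq w$ form an array $X^w$,
once $w$ is identified with $[0,1)$ by an increasing affine map.

\begin{definition}\label{def:model}
A {\rm model} is a centred Gaussian array $G$ such that:
\begin{enumerate}
\item[(i)] $B^{-1}\le\E G_v^2\le B$ for every $v$;
\item[(ii)] the law of $G^w$ depends only on the generation of $w$;
\item[(iii)] if $w$ is dyadic, $k\ge0$ is an integer, $v\subseteq w$ and
$v'\subseteq w+k\lambda(w)$, then $|\E G_vG_{v'}|\le B/(k+1)$.
\end{enumerate}
An array $X$ of depth $D$ is {\rm $s$-close} to a model $G$ of depth $D$ if
$$
|\E Y(X)-\E Y(G)|<B^{-1}\exp(-D)
$$
for every monomial $Y$ of degree at most $s$ with coefficient $1$.
\end{definition}

If $G$ is a model, then so are the arrays $G^w$ and their truncations to any
smaller depth.

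\begin{lemma}\label{lem:Wick}
Let $G^{(1)},\ldots,G^{(R)}$ be identically distributed, jointly Gaussian,
centred vectors. Suppose that the covariance of any coordinate of $G^{(i)}$
with any coordinate of $G^{(j)}$ has modulus at most $B/(|i-j|+1)$. Let $Y$ be
a monomial of degree at most $s$ and let $\mu=\E Y(G^{(1)})$. Then
$$
\E\left(\frac1R\sum_{i=1}^RY(G^{(i)})-\mu\right)^2\ll(2sB)^sR^{-1/2}.
$$
\end{lemma}

\begin{proof}
By Wick's formula, the covariance of $Y(G^{(i)})$ and $Y(G^{(j)})$ is a sum
over the pairings of their factors in which some pair joins the two monomials.
There are at most $(2s)^s$ such pairings, and each contributes at most
$B^s/(|i-j|+1)$ in modulus. It remains to average over $i$ and $j$.
\end{proof}

\subsection{Construction of tilts}

Let $X$ be an array of depth $D$ on a finite probability space $\Omega$. A
{\it tilt\/} for $X$ assigns to each $\omega\in\Omega$ a positive probability
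density $p(\omega,\cdot)$ on $[0,1)$ which is constant on the intervals of
generation $D$. Its {\it gain\/} and its {\it cost\/} are, respectively,
$$
\E\int_0^1pH_X\,dt\qquad\text{and}\qquad\E\int_0^1p\log p\,dt.
$$
The gain is a lower bound for $\E\max_tH_X(t)$. The cost limits the mass that
the tilt can place on rare events.

Fix an integer $A$ which is large in terms of $B$. For an integer $m\ge2$ we
define
$$
s_r=2^{r+2},\qquad D_0=1,\qquad D_{r+1}=mAs_r^2D_r,\qquad r\ge0.
$$
The tilts below are adaptive Riesz products on nested blocks of generations
separated by gaps. Similar nested blocks are used for weakly dependent
sequences by Merlev\`ede, Peligrad and Rio~\cite{MPR}.

\begin{lemma}\label{lem:tilt}
Let $r\ge0$. Let $X$ be an array of depth $D_r$ on a finite probability space,
and suppose that $X$ is $s_r$-close to a model. Then $X$ has a tilt with cost
at most $m^{r-1}$ and gain at least
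$$
\Lambda_r=(2B)^{-5/2}2^{-r}m^{r-1/2}.
$$
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$ the array is a single variable $X$, with
$\E X^2\ge1/(2B)$ and $\E X^4\le4B^2$. H\"older's inequality gives
$\E|X|\ge(2B)^{-5/2}$. The tilt
$p=1+m^{-1/2}\operatorname{sgn}(X)h_{[0,1)}$ has gain $m^{-1/2}\E|X|$. Its
cost is at most $\E\int p(p-1)\,dt\le1/m$.

Now assume the result for $r$. Write $s=s_r$, $D=D_r$ and $g=(As^2-1)D$. Let
$X$ have depth $D_{r+1}=m(g+D)$ and be $2s$-close to a model $G$.

\smallskip
{\bf Step 1: good intervals.}
For $0\le i\le m$, let $\cZ_i$ be the set of dyadic subintervals of $[0,1)$ of
generation $i(g+D)$. For $i<m$ and $z\in\cZ_i$, let $\cW(z)$ be the set of the
$2^g$ dyadic subintervals of $z$ of generation $i(g+D)+g$. For $w\in\cW(z)$ we
truncate $X^w$ and $G^w$ to depth $D$.

If $\omega$ is fixed and $w$ is uniformly distributed on $\cW(z)$, then
$X^w(\omega)$ is an array of depth $D$ on the probability space $\cW(z)$. We
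call $z$ {\it good\/} for $\omega$ if this array is $s$-close to the model
$G^w$, whose law does not depend on $w\in\cW(z)$. Otherwise we call $z$
{\it bad\/}.

Let $Y$ be a monomial of degree at most $s$ and let $\mu=\E Y(G^w)$, so that
$|\mu|\le(2sB)^s$. Expanding the square shows that
$$
\E\Bigl(2^{-g}\sum_{w\in\cW(z)}Y(X^w)-\mu\Bigr)^2
$$
changes by at most $(1+2|\mu|)\exp(-D_{r+1})$ when $X$ is replaced with $G$.
By Lemma~\ref{lem:Wick}, it is therefore $O((2sB)^s2^{-g/2})$. There are at
most $2^{sD}$ monomials $Y$. By Chebyshev's inequality, the probability that
$z$ is bad is
\begin{equation}\label{eq:bad}
O\left(2^{sD}\exp(2D)(2sB)^s2^{-g/2}\right)\le\exp(-4D),
\end{equation}
provided that $A$ is large enough in terms of $B$.

\smallskip
{\bf Step 2: the tilt and its cost.}
Fix $\omega$. For $0\le i<m$ we define a function $p_i$ on each $z\in\cZ_i$ as
follows. If $z$ is bad, then $p_i=1$ on $z$. If $z$ is good, the induction
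hypothesis provides a density on $[0,1)$ for each $w\in\cW(z)$. On $w$, we let
$p_i$ be this density composed with the increasing affine map $w\to[0,1)$.

In both cases $p_i$ has mean $1$ on every $w\in\cW(z)$ and is constant on the
intervals of $\cZ_{i+1}$. Hence $p=p_0\cdots p_{m-1}$ is a tilt. The partial
product $q_i=p_0\cdots p_{i-1}$ is a probability density, and it takes a
constant value $q_i(z)$ on each $z\in\cZ_i$. For any function $f$ that is
constant on the intervals of $\cZ_{i+1}$ we have
\begin{equation}\label{eq:stage}
\int_0^1pf\,dt=\sum_{z\in\cZ_i}q_i(z)\int_zp_if\,dt.
\end{equation}
For $f=\log p_i$ the last integral is at most $\lambda(z)m^{r-1}$. Summing
over $i$, we see that the cost of $p$ is at most $m^r$, as required.

\smallskip
{\bf Step 3: the gain.}
Let $\cB_i$ be the union of the bad intervals of $\cZ_i$, which depends on
$\omega$, and put $\beta_i=\E\int_{\cB_i}p\,dt$. By Jensen's inequality
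and~\eqref{eq:bad},
$$
\E\int_0^1p\,(4D\one_{\cB_i}-\log p)\,dt
\le\log\E\int_0^1\exp(4D\one_{\cB_i})\,dt\le\log2.
$$
The cost is at most $m^r\le D$. Hence $4D\beta_i\le D+\log2$, and so
$\beta_i\le1/2$.

Now apply~\eqref{eq:stage} to the part $f$ of $H_X$ that comes from the
generations $j$ with $i(g+D)\le j<(i+1)(g+D)$. The terms from the first $g$ of
these generations are constant on each $w\in\cW(z)$ and have mean zero on $z$.
So they contribute nothing to $\int_zp_if\,dt$. The other terms contribute at
least $\lambda(z)\Lambda_r$ if $z$ is good, and zero if $z$ is bad. The gain
of $p$ is therefore at least
$$
\sum_{i=0}^{m-1}(1-\beta_i)\Lambda_r\ge m\Lambda_r/2=\Lambda_{r+1},
$$
which completes the induction.
\end{proof}

\begin{cor}\label{cor:max}
Let $d$ be sufficiently large in terms of $B$. There are integers
$1\le D\le d$ and $s\ge2$ with $(2s)^{4s}<d$ and the following property. If a
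bounded array $X$ of depth $D$ is $s$-close to a model, then
$$
\E\max_{0\le t<1}H_X(t)\ge2d^{1-1/\log\log d}.
$$
\end{cor}

\begin{proof}
Take $r=\lfloor\log\log d\rfloor$ and $s=s_r$. Then $s\le4(\log d)^{0.7}$, so
$(2s)^{4s}<d$ for large $d$. We have $D_r=m^r\Pi$, where $\Pi=\exp(O(r^2))$
does not depend on $m$. Choose $m=\lfloor(d/\Pi)^{1/r}\rfloor$, which is at
least $2$ for large $d$, and put $D=D_r\le d$. Since $m^r\ge2^{-r}d/\Pi$ and
$m\le d^{1/r}$, we obtain
$$
\Lambda_r\ge d^{1-1/(2r)}\exp(-O(r^2))\ge2d^{1-1/\log\log d}.
$$
If $X$ takes finitely many values, Lemma~\ref{lem:tilt} gives the result. In
general, we approximate $X$ uniformly by such arrays. A sufficiently accurate
approximation remains $s$-close to the model, because the inequalities in
Definition~\ref{def:model} that define closeness are strict.
\end{proof}

\section{A Gaussian model for monomial sums}\label{sec:model}

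\subsection{The covariances}

Fix $d$ and $1\le D\le d$. For $(x,\theta)\in\T_2$ put
$$
F(x,\theta)=(d/N)^{1/2}\Re\left(\e(\theta)\sigma(x;N)\right),\qquad
\delta=2^DN^{-d}.
$$
For every dyadic interval $v\subseteq\R$ of generation less than $D$, with
left endpoint $t_v$, we define
\begin{equation}\label{eq:Xv}
\begin{split}
X_v(x,\theta)&=\frac1{\lambda(v)}\int_vh_v(t)F(x+\delta t,\theta)\,dt\\
&=(d/N)^{1/2}\Re\sum_{n=1}^Na_n\e(\theta+xn^d)\,
\psi_v\left(2^D(n/N)^d\right),
\end{split}
\end{equation}
where $\psi_v(\xi)=\e(t_v\xi)\Psi(\lambda(v)\xi)$ and
$$
\Psi(\xi)=\int_0^1h_{[0,1)}(t)\e(\xi t)\,dt
=-\frac{(1-\e(\xi/2))^2}{2\pi i\xi}.
$$
By orthogonality and the convergence of Riemann sums, as $N\to\infty$ the
integral of $X_vX_{v'}$ over $\T_2$ tends to
\begin{equation}\label{eq:cov}
\frac12\Re\int_0^{2^D}\psi_v(\xi)\overline{\psi_{v'}(\xi)}\,
(2^{-D}\xi)^{1/d}\,\frac{d\xi}{\xi}.
\end{equation}
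Let $(G_v)$ be a centred Gaussian family with the covariances~\eqref{eq:cov}.

\begin{lemma}\label{lem:model}
The family $(G_v)$ satisfies conditions {\rm(i)--(iii)} of
Definition~\ref{def:model}, for all dyadic intervals in $\R$ of generation
less than $D$, with an absolute constant $B$.
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. For $\xi>0$ we have
$\Psi(\xi)\ll\min\{\xi,1/\xi\}$ and $\Psi'(\xi)\ll1$. This gives
$\E G_v^2\ll1$. On the range $1/2\le\lambda(v)\xi\le1$ we have
$|\psi_v(\xi)|\gg1$, and also $(2^{-D}\xi)^{1/d}\ge1/4$ because $D\le d$.
Hence $\E G_v^2\gg1$, which proves~(i).

Condition~(ii) holds because~\eqref{eq:cov} does not change when $v$ and $v'$
are translated together.

For $k\le1$, condition~(iii) follows from~(i) after enlarging $B$. Let
$k\ge2$. The integrand in~\eqref{eq:cov} is $\e((t_v-t_{v'})\xi)\phi(\xi)$,
where
$$
\phi(\xi)=\Psi(\lambda(v)\xi)\overline{\Psi(\lambda(v')\xi)}\,
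(2^{-D}\xi)^{1/d}\xi^{-1}.
$$
Since $\lambda(v),\lambda(v')\le\lambda(w)$, for $0<\xi\le2^D$ we have
$$
\phi(\xi)\ll\lambda(w),\qquad
\phi'(\xi)\ll\lambda(w)\,
\frac{|\Psi(\lambda(v)\xi)|+|\Psi(\lambda(v')\xi)|}{\xi}.
$$
Integration by parts now gives
$$
\E G_vG_{v'}\ll\frac{\lambda(w)}{|t_v-t_{v'}|}\le\frac1{k-1},
$$
and~(iii) follows.
\end{proof}

\subsection{Moments over measurable sets}

\begin{lemma}\label{lem:close}
Let $s\ge2$ satisfy $(2s)^{4s}<d$, and let $\cX\subseteq\T$ have positive
measure. Equip $\cX\times\T$ with the normalised Lebesgue measure. Then for
all large $N$, the array $(X_v)_{v\in\cD_D}$ on this space is $s$-close to the
model $(G_v)_{v\in\cD_D}$.
\end{lemma}

\begin{proof}
We first work on the whole of $\T_2$. Expand a product of $k\le2s$ variables
$X_v$ using~\eqref{eq:Xv}. For odd $k$, integration over $\theta$ gives zero.
For $k=2j$, the integral is a sum of terms of size $O(N^{-j})$, indexed by the
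solutions to $n_1^d+\ldots+n_j^d=m_1^d+\ldots+m_j^d$. By Lemma~\ref{lem:SW},
we may discard with an error $o(1)$ the solutions in which one side is not a
permutation of the other. What remains is the expectation that we would get if
the numbers $\e(\theta+xn^d)$ were independent and uniform on the unit circle.
In it, the terms with a repetition among $n_1,\ldots,n_j$ contribute $O(1/N)$.
The other terms give, in the limit, Wick's formula with the
covariances~\eqref{eq:cov}. So on $\T_2$ all moments of $(X_v)$ of degree at
most $2s$ converge to those of $(G_v)$.

Now let $Y$ be a monomial of degree at most $s$ in the variables indexed by
$\cD_D$. Put $Y_N(x,\theta)=Y(X(x,\theta))$ and $\mu=\E Y(G)$. By the above,
$\|Y_N\|_2$ is bounded as $N\to\infty$. We have
$X_v(x+k\delta,\theta)=X_{v+k}(x,\theta)$ for $k\in\Z$. Hence, for fixed $R$,
Lemmas~\ref{lem:Wick} and~\ref{lem:model} give
$$
\limsup_{N\to\infty}\int_{\T_2}
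\left(\frac1R\sum_{k=1}^RY_N(x+k\delta,\theta)-\mu\right)^2dx\,d\theta
\ll(2sB)^sR^{-1/2}.
$$
By~\eqref{eq:shift}, averaging over $k$ changes the integral of $Y_N$ over
$\cX\times\T$ by $o(1)$. Since $R$ is arbitrary, this integral tends to
$\lambda(\cX)\mu$. There are finitely many monomials $Y$, so the result
follows.
\end{proof}

\section{Proofs of results on the Lebesgue measure}

\subsection{Proof of Theorem~\ref{thm:small}}

Suppose that the theorem fails. Then the set~\eqref{eq:X} has positive measure
for some $c>0$ and $N_0$. The number $\rho=\limsup_{j\to\infty}\rho_{2^j}$ is
finite, and it is positive by Lemma~\ref{lem:pos}. However,
Lemma~\ref{lem:cons} gives $2^d\rho=\rho$, which is a contradiction.

\subsection{Proof of Theorem~\ref{thm:large}}

We may assume that $\kappa_d$ is finite. Let $K>\kappa_d$. For some weights
$\va$ and some $N_0$, the set
$$
\cX=\{x\in\T:~|\sigma(x;N)|\le KN^{1/2}\text{ for all }N\ge N_0\}
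$$
has positive measure. Lemma~\ref{lem:L2} gives $K\ge1$, and hence
$\kappa_d\ge1$.

Now let $d$ be large. Take $B$ from Lemma~\ref{lem:model}, and then $D$ and
$s$ from Corollary~\ref{cor:max}. Let $X$ be the array~\eqref{eq:Xv} of depth
$D$ on $\cX\times\T$. By Lemma~\ref{lem:close} and Corollary~\ref{cor:max},
for all large $N$ we have
\begin{equation}\label{eq:lower}
\E\max_{0\le t<1}H_X(t)\ge2d^{1-1/\log\log d}.
\end{equation}

On the other hand, the $X_v$ are the Haar coefficients of the function
$u\mapsto F(x+\delta u,\theta)$. So $H_X(t)$ is the mean of this function over
the interval of generation $D$ that contains $t$, minus its mean over $[0,1)$.
Since $|F|\le Kd^{1/2}$ on $\cX\times\T$, we obtain
$$
\max_{0\le t<1}H_X(t)\le2Kd^{1/2}
+2^{D+1}\int_0^1|F(x+\delta u,\theta)|\,
\one_{\T\setminus\cX}(x+\delta u)\,du.
$$
We have $\|F\|_2\le d^{1/2}$ and $\delta\to0$. By~\eqref{eq:shift}, the
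expectation of the last term tends to zero as $N\to\infty$. Comparing
with~\eqref{eq:lower}, we get $K\ge d^{1/2-1/\log\log d}$, which finishes the
proof.

\subsection{Proof of Theorem~\ref{thm:main}}

Put $u_N=N^{-1/2}|\sigma(x;N)|$. By Theorems~\ref{thm:small}
and~\ref{thm:large}, for almost all $x$ we have
$$
\liminf_{N\to\infty}u_N=0\qquad\text{and}\qquad\limsup_{N\to\infty}u_N>c.
$$
Hence $u_{N-1}<c\le u_N$ for infinitely many $N$. The trivial bound
$|\sigma(x;N)|\le N$ shows that $u_N-u_{N-1}\ll N^{-1/2}$. So $c\le u_N\le C$
for all large such $N$, and $\lambda(\cF_{\va,c,C}(d))=1$. The statement on
$\cE_{\va,c,C}(d)$ follows from~\eqref{eq:fibre} and Fubini's theorem.

\section{Proof of the result on bounded quadratic sums}

\subsection{The odd theta sum}

For real $y$ and $M>0$ we define
$$
T(y;M)=\sum_{\substack{0<\nu\le M\\ \nu\in\Z+1/2}}
\e\left(\frac{y\nu^2+\nu}2\right).
$$

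\begin{lemma}\label{lem:theta}
We have $T(y;M)\ll M^{1/2}$, with an absolute implied constant.
\end{lemma}

\begin{proof}
For $\nu\in\Z+1/2$ we have $\nu^2/2\equiv1/8\pmod1$ and $\e(\nu/2)=\pm i$.
Therefore
$$
T(y+1;M)=\e(1/8)T(y;M),\qquad T(-y;M)=-\overline{T(y;M)}.
$$
So in estimating $|T(y;M)|$ we may always assume that $0\le y\le1/2$.

If $yM\le1/4$, the derivative $y\nu+1/2$ of the phase is monotonic and lies in
$[1/2,3/4]$. The Kusmin--Landau inequality~\cite[Theorem~2.1]{GK} bounds an
exponential sum by $O(1/\eta)$ when the derivative of its phase is monotonic
and stays at distance at least $\eta$ from $\Z$. Thus, with an absolute
constant $K_1$,
\begin{equation}\label{eq:KL}
|T(y;M)|\le K_1\qquad\text{if }yM\le1/4.
\end{equation}

For $0<y\le1/2$ we apply Lemma~\ref{lem:HL} with $\theta=(1-y)/2$. Writing
$\nu=n-1/2$ and $\mu=m-1/2$, we have
$$
\frac{yn^2}2+\theta n=\frac{y\nu^2+\nu}2+\frac14-\frac y8,\qquad
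\frac{(m-\theta)^2}{2y}=\frac{y^{-1}\mu^2+\mu}2+\frac y8.
$$
So the dual sum is again of the form $T$. Moving the endpoints of summation by
$O(1)$ affects only the error term, and we obtain
$$
T(y;M)=\e(-1/8)y^{-1/2}\,\overline{T(1/y;yM)}+O(y^{-1/2}).
$$
After enlarging $K_1$, this gives
\begin{equation}\label{eq:renorm}
|T(y;M)|\le y^{-1/2}\left(|T(1/y;yM)|+K_1\right).
\end{equation}

We prove by induction on $j\ge-1$ that
\begin{equation}\label{eq:claim}
|T(y;M)|\le K_1(10M^{1/2}-4)\qquad\text{for }y\in\R,\quad1/4\le M\le2^j.
\end{equation}
Assume again that $0\le y\le1/2$. If $yM\le1/4$, which is always so when
$j=-1$, then~\eqref{eq:claim} follows from~\eqref{eq:KL}. Otherwise
$1/4<yM\le2^{j-1}$. Then~\eqref{eq:renorm} and the induction hypothesis give
$$
|T(y;M)|\le K_1y^{-1/2}\left(10(yM)^{1/2}-3\right)
\le K_1\left(10M^{1/2}-3\sqrt2\right).
$$
Since $3\sqrt2>4$, this proves~\eqref{eq:claim}. For $M<1/4$ the sum is empty.
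\end{proof}

\subsection{Proof of Theorem~\ref{thm:fold}}

Write $n=2^km$ with $m$ odd and put $\nu=m/2$. Then $a_n=-i\,\e(\nu/2)$ and
$xn^2=2^{2k+3}x\nu^2/2$. By Lemma~\ref{lem:theta},
$$
\sigma_{\va,2}(x;N)=-i\sum_{k=0}^\infty T\left(2^{2k+3}x;2^{-k-1}N\right)
\ll\sum_{k=0}^\infty(2^{-k}N)^{1/2}\ll N^{1/2},
$$
with absolute implied constants.

\subsection{Further comments}

The proof of Theorem~\ref{thm:main} shows that $\kappa_d$ is an exact
threshold and that $C$ plays no role. The sets $\cF_{\va,c,C}(d)$ have full
measure for all weights if $c<\kappa_d$, and they fail to do so if
$c>\kappa_d$. We have shown that $1\le\kappa_2<\infty$ and that
$\kappa_d\ge d^{1/2-o(1)}$.

We have not determined $\kappa_2$, and we have not decided
whether~\eqref{eq:question} holds for all weights in any fixed degree $d\ge3$.
The counterexample depends on Lemma~\ref{lem:HL}, which is special to
quadratic phases. In the other direction, the method of
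Sections~\ref{sec:haar} and~\ref{sec:model} adds up at most $d$ contributions
of typical size $(N/d)^{1/2}$, so it does not reach beyond the order
$(dN)^{1/2}$.

\begin{thebibliography}{99}

\bibitem{CO} F. Cellarosi and T. Osman, `Bounds for smooth theta sums with
rational parameters', arXiv:2306.11119.

\bibitem{CKMS} C. Chen, B. Kerr, J. Maynard and I. E. Shparlinski, `Metric
theory of Weyl sums', {\it Math. Ann.\/}, {\bf 385} (2023), 309--355;
arXiv:2011.09306.

\bibitem{ChSh} C. Chen and I. E. Shparlinski, `Small values of Weyl sums',
{\it J. Math. Anal. Appl.\/}, {\bf 495} (2021), Article 124743.

\bibitem{FJK} H. Fiedler, W. Jurkat and O. K\"orner, `Asymptotic expansions of
finite theta series', {\it Acta Arith.\/}, {\bf 32} (1977), 129--146.

\bibitem{GK} S. W. Graham and G. Kolesnik, {\it Van der Corput's method of
exponential sums\/}, Cambridge Univ. Press, 1991.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, `The trigonometrical series
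associated with the elliptic $\vartheta$-functions', {\it Acta Math.\/},
{\bf 37} (1914), 193--239.

\bibitem{JT} B. Jessen and H. Tornehave, `Mean motions and zeros of almost
periodic functions', {\it Acta Math.\/}, {\bf 77} (1945), 137--279.

\bibitem{MPR} F. Merlev\`ede, M. Peligrad and E. Rio, `Bernstein inequality
and moderate deviations under strong mixing conditions', {\it High dimensional
probability~V\/}, IMS Collections, vol.~5, 2009, 273--292.

\bibitem{Mor} L. J. Mordell, `The approximate functional formula for the theta
function', {\it J. London Math. Soc.\/}, {\bf 1} (1926), 68--72.

\bibitem{OSTTW} R. Oberlin, A. Seeger, T. Tao, C. Thiele and J. Wright, `A
variation norm Carleson theorem', {\it J. Eur. Math. Soc.\/}, {\bf 14} (2012),
421--464.

\bibitem{Rud} W. Rudin, `Some theorems on Fourier coefficients', {\it Proc.
Amer. Math. Soc.\/}, {\bf 10} (1959), 855--859.

\bibitem{SW} P. Salberger and T. D. Wooley, `Rational points on complete
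intersections of higher degree, and mean values of Weyl sums', {\it J. London
Math. Soc.\/}, {\bf 82} (2010), 317--342.

\bibitem{SkW} C. M. Skinner and T. D. Wooley, `Sums of two $k$th powers',
{\it J. Reine Angew. Math.\/}, {\bf 462} (1995), 57--68.

\end{thebibliography}
\end{document}
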